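# Fluctuations of branching-process trees of given size, and the central limit theorem for nonlinear preferential attachment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of additive functionals of a supercritical Crump–Mode–Jagers tree stopped at size $n$, under second-moment and density assumptions. For this class of processes we obtain a necessary and sufficient condition for a central limit theorem at scale $\sqrt n$, answering questions of Holmgren and Janson. We then prove that the degree counts of a preferential attachment tree are asymptotically normal for every concave attachment function with $f(2)\le 2f(1)$, in particular for $f(k)=k^\gamma$ with $0<\gamma<1$. The constant 2 is optimal. Thus a conjecture of Gao, van der Vaart, Castro and van der Hofstad is true for the standard sublinear model, but false in general.

## 1. Introduction

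### 1.1 The problems and previous results

Many random trees are family trees of a Crump–Mode–Jagers (CMJ) process, stopped at the time $\tau_n$ when its size or weight reaches $n$. Their laws of large numbers follow from Nerman's theorem [N]. Holmgren and Janson [HJ, Problems 14.1 and 14.2] asked when fringe-tree counts, and more general counts, are asymptotically normal at time $\tau_n$. They conjectured that the eigenvalue condition known from finite-type models extends in a suitable form.

At *deterministic* times there is a general central limit theorem, due to Iksanov, Kolesko and Meiners [IKM]. Berzunza Ojeda and Connor [BC] extended it to characteristics depending on finitely many generations, and Kolesko, Kołodziejska and Meiners [KKM] to finitely many types. These theorems do not by themselves apply at $\tau_n$, which depends on the fluctuations being measured. Results at given size are known for particular families, notably those that reduce to finite Pólya urns [J, HJS].

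A basic model with no such reduction is sublinear preferential attachment [KR]. To my knowledge, the best previous results on its degree counts are these.

- The law of large numbers is due to Rudas, Tóth and Valkó [RTV].
- Banerjee, Bhamidi and Carmichael [BBC] proved a rate $n^{-\omega}$ for some $\omega>0$.
- Asymptotic normality is known for affine attachment functions [M, RS, HJS], and for eventually constant ones under an assumed eigenvalue condition [GV, Proposition B.4].

On the basis of simulations, Gao, van der Vaart, Castro and van der Hofstad [GVCH, §5.2] conjectured that their estimator of the attachment function is asymptotically normal at rate $\sqrt n$. The question is recorded as open in [GV].

### 1.2 The general theorem

Individuals $u$ have independent, identically distributed lives. The life of $u$ determines a point process $\xi_u$ on $(0,\infty)$, the ages at which $u$ has children. The ancestor is born at time 0 and has point process $\xi=\sum_i\delta_{X_i}$. Let $S_u$ be the birth time of $u$ and $N(t)$ the number of individuals born by time $t$. Write $\mathcal S=\{N(t)\to\infty\}$ and $\mathbb P^*=\mathbb P(\,\cdot\mid\mathcal S)$. Put
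$$\mu=\mathbb E\xi,\qquad \hat\xi(z)=\int e^{-zt}\xi(dt),\qquad \rho(z)=\mathbb E\hat\xi(z).$$

**Assumption (H).** There are $\alpha>0$ and $\theta\in(0,\alpha/2)$ such that $\rho(\alpha)=1$, $\mathbb E\hat\xi(\theta)^2<\infty$, and $\mu$ has a density $m(t)\le Ce^{\theta t}$.

A *characteristic* is a real right-continuous process $\varphi$, zero on $(-\infty,0)$, determined by the lives of the ancestor and all its descendants. Let $\varphi_u$ be its copy for the subtree of $u$, and set
$$Z^\varphi(t)=\sum_u\varphi_u(t-S_u).$$
We call $\varphi$ *admissible* if it has locally finite variation and, for some $\theta<\alpha/2$,
$$\|\varphi\|:=\int_{[0,\infty)}e^{-\theta t}|d\varphi(t)|\in L^2.$$
We then put $L_\varphi(z)=\mathbb E\int_{[0,\infty)}e^{-zt}d\varphi(t)$. Indicators of having a given degree or a given fringe tree are admissible, since their total variation is at most 2.

Fix an admissible weight $\psi$ with $L_\psi(\alpha)>0$, and define
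$$\tau_n=\inf\{t:Z^\psi(t)\ge n\},\qquad t_n=\alpha^{-1}\log n.$$
On $\mathcal S$ we have $Z^\varphi/Z^\psi\to c:=L_\varphi(\alpha)/L_\psi(\alpha)$. The deviation $Z^\varphi-cZ^\psi$ equals $Z^\chi$ for an admissible $\chi$ with $L_\chi(\alpha)=0$. When $Z^\psi(\tau_n)=n$, it is $Z^\varphi(\tau_n)-cn$ at time $\tau_n$.

So fix any admissible $\chi$ with $L_\chi(\alpha)=0$, and let
$$\Lambda=\{\lambda\ne\alpha:\rho(\lambda)=1,\ \operatorname{Re}\lambda\ge\alpha/2\},\qquad G(z)=\frac{L_\chi(z)}{1-\rho(z)}.$$
The set $\Lambda$ is finite and contains all poles of $G$ in $\operatorname{Re}z\ge\alpha/2$. If there are such poles, let $b$ be their largest real part, and let $d+1$ be the largest order of a pole with real part $b$. Let $\Lambda^*$ be the set of poles with this real part and order, and put
$$c_\lambda=\frac1{\lambda\,d!}\lim_{z\to\lambda}(z-\lambda)^{d+1}G(z)\ne0\qquad(\lambda\in\Lambda^*).$$

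**Theorem 1.** Assume (H). The following hold under $\mathbb P^*$.

(i) If $G$ has no pole in $\operatorname{Re}z\ge\alpha/2$, then $Z^\chi(\tau_n)/\sqrt n\Rightarrow\mathcal N(0,\alpha K/L_\psi(\alpha))$, with $K\ge0$ given by (9) below.

(ii) If $b=\alpha/2$, then $Z^\chi(\tau_n)/\sqrt{n\,t_n^{2d+1}}\Rightarrow\mathcal N(0,\alpha K/L_\psi(\alpha))$, where
$$K=\frac1{2d+1}\sum_{\lambda\in\Lambda^*}|c_\lambda|^2\,\mathbb E|\hat\xi(\lambda)-1|^2 .$$

(iii) If $b>\alpha/2$, there are random variables $\Xi_\lambda$ such that, almost surely,
$$Z^\chi(\tau_n)=t_n^d\Big(\sum_{\lambda\in\Lambda^*}\Xi_\lambda n^{\lambda/\alpha}+o(n^{b/\alpha})\Big).$$

(iv) Suppose that $\hat\xi(\lambda)$ is nonconstant for every $\lambda\in\Lambda$. Then in cases (ii) and (iii) there are no constants $a_n$ for which $(Z^\chi(\tau_n)-a_n)/\sqrt n$ is tight.

Under the hypothesis of (iv), a central limit theorem at scale $\sqrt n$ therefore holds for every such $\chi$ if and only if $\Lambda=\emptyset$. For necessity, take $\chi(t)=2e^{-\alpha t}-1$ for $t\ge0$, which has $L_\chi(z)=(z-\alpha)/(z+\alpha)$.

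### 1.3 Preferential attachment

Let $f:\{1,2,\dots\}\to(0,\infty)$. Each new vertex attaches to an existing vertex $v$ with probability proportional to $f(\deg v)$. We start from one vertex, assigned degree 1, or from a single edge. Let $N_k(n)$ be the number of vertices of degree $k$ when there are $n$ vertices. For this model
$$\rho(z)=\sum_{k\ge1}\Pi_k(z),\qquad \Pi_k(z)=\prod_{j=1}^k\frac{f(j)}{z+f(j)},$$
and $N_k(n)/n\to p_k:=\alpha\Pi_k(\alpha)/f(k)$. The estimator of [GVCH] is
$$\hat r_k(n)=\frac{\sum_{j>k}N_j(n)}{N_k(n)},$$
which converges to $r_k=f(k)/\alpha$.

**Theorem 2.** Suppose that $\rho(\alpha)=1$ for some $\alpha>2\limsup f(k)/k$. This holds whenever $f(k)=o(k)$.

(a) If $\Lambda=\emptyset$, any finite family of degree counts and fringe-tree counts is jointly asymptotically normal at scale $\sqrt n$ around its law-of-large-numbers value. The limiting covariance matrix of the degree counts is nonsingular, and $\sqrt n(\hat r_k(n)-r_k)\Rightarrow\mathcal N(0,\sigma_k^2)$ with $\sigma_k>0$.

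(b) If $\Lambda\ne\emptyset$, then for every $k$ the sequence $np_k(\hat r_k(n)-r_k)$ behaves as in Theorem 1(ii) or (iii), with $b=\max_{\lambda\in\Lambda}\operatorname{Re}\lambda$. No deterministic centring makes $\sqrt n\,\hat r_k(n)$ or $N_1(n)/\sqrt n$ tight.

**Theorem 3.** Let $f$ be concave, with $f(2)\le2f(1)$, and not proportional to $k$. Then the hypothesis of Theorem 2 holds and $\Lambda=\emptyset$. In particular, the conclusions of Theorem 2(a) hold for $f(k)=(k+a)^\gamma$ for all $a\ge0$ and $0<\gamma<1$.

For the excluded function $f(k)=ck$, asymptotic normality is already known [M, HJS].

**Theorem 4.** Let $f(k)=(k+a)^\gamma$. Then $\Lambda$ contains a point with real part greater than $\alpha/2$ in each of these cases:

(a) $a\in(-1,0)$ is fixed and $\gamma<1$ is sufficiently close to 1;

(b) $\gamma\in(4/5,1)$ is fixed and $a>-1$ is sufficiently close to $-1$.

Taking $a$ close to 0 in (a) shows that the constant 2 in Theorem 3 cannot be increased.

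We do not treat lattice or singular $\mu$, or attachment functions with $\alpha\le2\limsup f(k)/k$.

### 1.4 Method

The main idea comes from Ahmed, Foo and Leder [AFL], who study the site frequency spectrum of a two-type birth–death process. They cut the population at an early time into conditionally independent subtrees. They then replace the detection time by a nearby time that is determined by the early individuals, and show that this replacement changes little.

We carry this out without the Markov property, using an oscillation bound that needs only second moments (Lemma 7). Expanding the mean by residues and passing to centred characteristics follows [IKM]. Theorems 3 and 4 need separate analytic arguments.

## 2. The mean and a decomposition

For a function $F$ vanishing on $(-\infty,0)$ and a measure $\nu$, write $(F*\nu)(t)=\int_{[0,t]}F(t-s)\nu(ds)$. A function $H$ in the second position stands for $H(s)\,ds$. The characteristic $1$ is the indicator of $[0,\infty)$.

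The hypotheses remain valid when $\theta$ is increased. The function $\rho$ is analytic in $\operatorname{Re}z>\theta$. By the Riemann–Lebesgue lemma, it tends to 0 as $|z|\to\infty$ in every smaller closed half-plane. Each such half-plane therefore contains finitely many roots of $\rho=1$. Since $\mu$ has a density, all roots other than $\alpha$ have real part less than $\alpha$. Put $\beta=-\rho'(\alpha)>0$ and
$$U=\sum_{j\ge0}\mu^{*j}=\delta_0+\dot U(t)\,dt,\qquad M_\varphi=\mathbb EZ^\varphi=(\mathbb E\varphi)*U,$$
$$H_\varphi(t)=\sum_{\lambda\in\Lambda\cup\{\alpha\}}\operatorname*{Res}_{z=\lambda}\frac{e^{zt}L_\varphi(z)}{1-\rho(z)}\qquad(t\ge0).$$

**Lemma 5.** The function $e^{-\alpha t}\dot U(t)$ is bounded and tends to $1/\beta$. If $\theta$ is close enough to $\alpha/2$, then every $\varphi$ that is admissible with this $\theta$ satisfies
$$dM_\varphi=H_\varphi(t)\,dt+\nu_\varphi,\qquad\int e^{-\theta t}|\nu_\varphi|(dt)<\infty.$$

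*Proof.* Choose $\theta_0<\alpha/2$ larger than the exponent in (H), with no root in $\theta_0\le\operatorname{Re}z<\alpha/2$. Take $\theta\in(\theta_0,\alpha/2)$.

The Laplace transform of $\dot U-m$ is $\rho^2/(1-\rho)$, and $\rho^2$ is integrable on vertical lines by Plancherel's theorem. Shift the inversion integral to $\operatorname{Re}z=\theta_0$. Since $\rho^2/(1-\rho)$ and $1/(1-\rho)$ differ by an analytic function, a version of $\dot U$ satisfies $\dot U=H_1+O(e^{\theta_0t})$. This gives the first assertion.

Since $dM_\varphi=U*d\mathbb E\varphi$, it remains to compare $H_1*d\mathbb E\varphi$ with $H_\varphi$. Their difference at $t$ is, up to sign, the sum of the residues of
$$(1-\rho(z))^{-1}\int_{(t,\infty)}e^{-z(s-t)}\,d\mathbb E\varphi(s).$$
Integrating over small circles in $\operatorname{Re}z\ge\theta_1>\theta$ bounds this by $C\int_{(t,\infty)}e^{-\theta_1(s-t)}|d\mathbb E\varphi(s)|$. By Fubini's theorem, this bound is integrable against $e^{-\theta t}dt$. ∎

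Fix such a $\theta$, large enough for $\chi$ and $\psi$. Call a characteristic *centred* if its mean is identically zero. Define
$$\bar\xi(t)=\xi[0,t]-\mu[0,t],\qquad B=Z^{\bar\xi}.$$
Counting individuals by their parents gives $N=1+N*\mu+B$, and hence $N=(1+B)*U$. Therefore $Z^{\mathbb E\varphi}=N*d\mathbb E\varphi=(1+B)*dM_\varphi$. This yields the pathwise identity
$$Z^\varphi=M_\varphi+Z^{\eta_\varphi}+B*H_\varphi,\qquad \eta_\varphi:=\varphi-\mathbb E\varphi+\bar\xi*\nu_\varphi. \tag{1}$$
The characteristic $\eta_\varphi$ is centred and admissible.

## 3. Second-moment estimates

Fix $\omega\in(2\theta,\alpha)$.

**Lemma 6.** Let $Y$ be a centred characteristic with $y(t)=\mathbb EY(t)^2$ locally bounded. Then $Z^Y$ is centred, and $V(t)=\mathbb EZ^Y(t)^2$ satisfies
$$V(t)\le2y(t)+Ce^{\alpha t}\int_0^te^{-\omega s}y(s)\,ds, \tag{2}$$
with $C$ independent of $Y$. If $Y$ depends only on the ancestor's life, then $V=y*U$.

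*Proof.* We first check that, for $q\in\{2,4\}$, the norm $\|Z^Y(t)\|_q$ is locally bounded whenever $\|Y(t)\|_q$ is. Given the earlier generations, the terms of generation $j$ are independent and centred. For any $x>\theta$, the $L^q$ norm of their sum is therefore at most
$$C_{t,x}\Big\|\sum_{|u|=j}e^{-xS_u}\Big\|_2^{1/2}\le C_{t,x}\|\hat\xi(x)\|_2^{j/2}.$$
This is summable in $j$ when $x$ is large.

Now split at the first generation:
$$Z^Y(t)=Y(t)+\Sigma(t),\qquad\Sigma(t)=\sum_iZ^Y_i(t-X_i). \tag{3}$$
Given the ancestor's life, the terms of $\Sigma(t)$ are independent and centred, so $\mathbb E\Sigma^2=V*\mu$. With $\varepsilon(t)=e^{-(\alpha-\omega)t}$ we get
$$V\le 2y/\varepsilon+\varepsilon\,(V*\mu)+V*\mu.$$
Iterate this inequality, convolve with $\mu$, and use $\dot U(t)\le Ce^{\alpha t}$. Then $v(t)=e^{-\alpha t}(V*\mu)(t)$ satisfies
$$v(t)\le C\int_0^t\big(e^{-\omega s}y(s)+\varepsilon(s)v(s)\big)\,ds.$$
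Since $\varepsilon$ is integrable, Gronwall's inequality and $V\le2y+2V*\mu$ give (2).

Suppose that $Y$ depends only on the ancestor's life. For distinct individuals $u,u'$ with $|u|\ge|u'|$, condition on all lives except that of $u$. This shows that their terms in $Z^Y(t)$ are orthogonal, so $V=y*U$. ∎

In particular, for centred admissible $\eta$,
$$\mathbb EZ^\eta(t)^2\le Ce^{\alpha t}. \tag{4}$$

**Lemma 7.** Let $\eta$ be centred and admissible, and let $Z_i^\eta$ be independent copies of $Z^\eta$. For deterministic $s_i\ge0$, put
$$F(t)=\sum_iZ_i^\eta(t-s_i),\qquad A_x=\sum_ie^{-xs_i},$$
and assume $A_\theta<\infty$. For $t\ge0$ and $0<w\le1$,
$$\Big\|\sup_{t\le s\le t+w}|F(s)-F(t)|\Big\|_2\le C(1+t)R,\qquad R:=(wA_\alpha)^{1/2}e^{\alpha t/2}+A_\theta e^{\theta t}.$$
The constant does not depend on $(s_i)$, $t$ or $w$.

*Proof.* Let $\Delta_I$ denote the increment over $I=(r-h,r]$, where $h\le1$. Apply (2) to $Y=\eta(\cdot)-\eta(\cdot-h)$. Here $y(r)\le e^{2\theta r}\pi(I)$, where
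$$\pi(ds)=\mathbb E\big[\|\eta\|\,e^{-\theta s}|d\eta(s)|\big]$$
is a finite measure. Since $\int\pi((s-h,s])\,ds\le Ch$, we obtain
$$\operatorname{Var}\Delta_IZ^\eta\le C\big(e^{2\theta r}\pi(I)+he^{\alpha r}\big). \tag{5}$$

Let $\eta^*$ be the total variation process of $\eta$. It is increasing and admissible. Apply (1) to it, and write $H=H_{\eta^*}$. By (4), the derivative $H(0)B+B*H'$ of $B*H$ has $L^2$ norm $O(e^{\alpha r})$ at time $r$. So $B*H$ contributes $O(h^2e^{2\alpha r})$ to the variance of an increment. Consequently (5) also holds for $Z^{\eta^*}$, with another finite measure $\pi$, provided that $h\le e^{-\alpha r}$. Lemma 5 also gives
$$\mathbb E\Delta_IZ^{\eta^*}\le C(he^{\alpha r}+e^{\theta r}).$$

We now use Rademacher–Menshov chaining. Let $\mathcal D_l$ be the partition of $(t,t+w]$ into $2^l$ equal intervals. Let $J$ be the least integer with $2^{-J}\le e^{-\alpha(t+1)}$. Independence, (5) and $A_{2\theta}\le A_\theta^2$ give
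$$\sum_{I\in\mathcal D_l}\mathbb E(\Delta_IF)^2\le CR^2\qquad\text{for every }l.$$
If $s$ is an endpoint in $\mathcal D_J$, then $F(s)-F(t)$ is a sum of at most one increment from each level. The maximum over these endpoints therefore has $L^2$ norm at most $C(J+1)R$.

Inside $I\in\mathcal D_J$, the oscillation of $F$ is at most $\Delta_IF^*$, where $F^*$ is defined like $F$ with $\eta^*$ in place of $\eta$. The bounds above give
$$\max_{I\in\mathcal D_J}\mathbb E\Delta_IF^*\le C(A_\alpha+A_\theta e^{\theta t})\le CR,\qquad\sum_{I\in\mathcal D_J}\operatorname{Var}\Delta_IF^*\le CR^2.$$
Hence $\|\max_I\Delta_IF^*\|_2\le CR$. ∎

Take one ancestor and $w=1$. Then (4), Lemma 7 and the Borel–Cantelli lemma give, for each centred admissible $\eta$,
$$Z^\eta(t)=O(t^2e^{\alpha t/2})\quad\text{a.s.} \tag{6}$$
This applies to $B$. For $\operatorname{Re}z>\alpha/2$ we may therefore define
$$W(z)=z\int_0^\infty e^{-zs}(1+B(s))\,ds,\qquad W=\frac{W(\alpha)}{\alpha\beta}.$$
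By (4), $\mathbb EW(z)=1$. From (1) and (6),
$$Z^\varphi=(1+B)*H_\varphi+O(t^2e^{\alpha t/2})\quad\text{a.s.} \tag{7}$$
The root $\alpha$ contributes $L_\varphi(\alpha)e^{\alpha t}/\beta$ to $H_\varphi$. Hence, for some $c_0>0$,
$$e^{-\alpha t}Z^\varphi(t)=L_\varphi(\alpha)W+O(e^{-c_0t})\quad\text{a.s.} \tag{8}$$
In particular $W=\lim e^{-\alpha t}N(t)$. The property $W=0$ is inherited by subtrees and has probability less than 1. By the standard zero–one law for inherited properties, $W>0$ almost surely on $\mathcal S$.

From now on write $\eta=\eta_\chi$, $H=H_\chi$ and $M=M_\chi$. In case (i), $H=0$. In the other cases,
$$H(t)=t^d\Big(\sum_{\lambda\in\Lambda^*}\lambda c_\lambda e^{\lambda t}+o(e^{bt})\Big).$$
Define $Y$ and $\ell$ as follows.

- In case (i), $Y=\eta$ and $\ell(t)=e^{\alpha t}$.
- In case (ii), $Y=\bar\xi*H$ and $\ell(t)=(1+t)^{2d+1}e^{\alpha t}$. Then $Z^Y=B*H$.

**Lemma 8.** In cases (i) and (ii), $V(t)/\ell(t)\to K/\beta$, and the family $\{Z^Y(t)^2/\ell(t):t\ge0\}$ is uniformly integrable.

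*Proof.* In case (i), (3) gives $V=g+V*\mu$ with $g=y+2\mathbb E[Y\Sigma]$. By (4), $|g(t)|\le Ce^{(\theta+\alpha/2)t}$. Since $V=g*U$, Lemma 5 and dominated convergence give the limit, with
$$K=\int_0^\infty e^{-\alpha t}\big(\mathbb EY(t)^2+2\mathbb E[Y(t)\Sigma(t)]\big)\,dt. \tag{9}$$

In case (ii), dominated convergence gives, in $L^2$,
$$Y(t)=t^d\Big(\sum_{\lambda\in\Lambda^*}c_\lambda(\hat\xi(\lambda)-1)e^{\lambda t}+o(e^{\alpha t/2})\Big).$$
So $e^{-\alpha t}y(t)=t^{2d}(Q(t)+o(1))$, where $Q$ is a trigonometric polynomial with constant term $(2d+1)K$. The limit follows from $V=y*U$ and Lemma 5.

For uniform integrability, note that $|Y(t)|\le a(t)\Theta$ for some $\Theta\in L^2$. In case (i) take $a(t)=e^{\theta t}$ and $\Theta=\|\eta\|$. In case (ii) take $a(t)=(1+t)^de^{\alpha t/2}$ and $\Theta=C\|\bar\xi\|$.

Write $Y=Y'+Y''$, where $Y'$ and $Y''$ are the centred versions of $Y\mathbf 1_{\Theta\le k}$ and $Y\mathbf 1_{\Theta>k}$. The two parts of Lemma 6 give, in the respective cases,
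$$\mathbb EZ^{Y''}(t)^2\le C\,\mathbb E[\Theta^2;\Theta>k]\,\ell(t),\qquad \mathbb EZ^{Y'}(t)^2\le C\ell(t).$$
It thus suffices to show that $V_4(t)=\mathbb EZ^{Y'}(t)^4$ is $O(\ell(t)^2)$ for each fixed $k$.

We have $Y'(t)^4\le C_k\ell(t)^2$ and $\ell(t-x)\le e^{-\alpha x}\ell(t)$. For the sum in (3) formed with $Y'$, conditional independence gives
$$\mathbb E\Sigma^4\le V_4*\mu+C\ell^2\,\mathbb E\hat\xi(\alpha)^2.$$
Hence $V_4\le C_{k,\varepsilon}\ell^2+(1+\varepsilon)V_4*\mu$ for every $\varepsilon>0$. Choose $\varepsilon$ with $(1+\varepsilon)\rho(2\alpha)<1$. Since $V_4$ is locally bounded, taking suprema of $V_4/\ell^2$ over $[0,t]$ gives the required bound. ∎

## 4. Proof of Theorem 1

All asymptotic statements in this section are on $\mathcal S$. We have $Z^\psi(\tau_n-)\le n\le Z^\psi(\tau_n)$, so (8) gives
$$\tau_n=t_n-\alpha^{-1}\log\big(L_\psi(\alpha)W\big)+O(e^{-c_0t_n})\quad\text{a.s.} \tag{10}$$

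For $T>0$, let $\mathcal G_T$ be generated by the lives of the individuals born by time $T$. Let $\mathcal C_T$ be the set of their children born after $T$. The birth times in $\mathcal C_T$ are $\mathcal G_T$-measurable. Given $\mathcal G_T$, the subtrees rooted in $\mathcal C_T$ are independent copies of the process. Also $\mathbb P(\mathcal S\mid\mathcal G_T)\to\mathbf 1_{\mathcal S}$ in $L^1$ as $T\to\infty$.

### Cases (i) and (ii)

**Step 1: an early approximation of $\tau_n$.** Take $T=t_n^{1/3}$ and
$$\tau_n'=t_n-\alpha^{-1}\log\big(L_\psi(\alpha)e^{-\alpha T}N(T)\big).$$
This time is $\mathcal G_T$-measurable. By (8) and (10),
$$\tau_n-\tau_n'=O(e^{-c_0T})\quad\text{a.s.} \tag{11}$$

Put $A_x=\sum_{v\in\mathcal C_T}e^{-xS_v}$. Then $\mathbb EA_\theta\le\rho(\theta)\mathbb EN(T)\le Ce^{\alpha T}=n^{o(1)}$. Moreover $e^{\alpha T}A_\alpha=Z^\varphi(T)$, where
$$\varphi(t)=\int_{(t,\infty)}e^{-\alpha(x-t)}\xi(dx)\qquad(t\ge0).$$
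This characteristic has $\|\varphi\|\le C\hat\xi(\theta)$ and $L_\varphi(\alpha)=\alpha\beta$. So (8) gives $A_\alpha\to\alpha\beta W$.

**Step 2: replacing $\tau_n$ by $\tau_n'$.** We claim that
$$Z^\chi(\tau_n)=\sum_{v\in\mathcal C_T}Z_v^Y(\tau_n'-S_v)+o_{\mathbb P}\big(\ell(t_n)^{1/2}\big). \tag{12}$$
We treat the three terms of (1) in turn.

The term $M(\tau_n)$ is $O(n^{\theta/\alpha})$ in case (i) and $O(t_n^d\sqrt n)$ in case (ii). It is negligible in both.

For the second term, write
$$Z^\eta(s)=\sum_{S_u\le T}\eta_u(s-S_u)+F(s),\qquad F(s)=\sum_{v\in\mathcal C_T}Z_v^\eta(s-S_v).$$
The first sum is at most $e^{\theta s}\sum_{S_u\le T}\|\eta_u\|$ in absolute value, and $\mathbb E\sum_{S_u\le T}\|\eta_u\|=n^{o(1)}$. At $s=\tau_n$ it is therefore $o_{\mathbb P}(\sqrt n)$.

Consider the interval of length $w=e^{-c_0T/2}$ centred at $\tau_n'$. It is $\mathcal G_T$-measurable, and by (11) it eventually contains $\tau_n$. Applying Lemma 7 conditionally on $\mathcal G_T$ gives
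$$F(\tau_n)-F(\tau_n')=O_{\mathbb P}\big(t_n\sqrt{wn}+n^{\theta/\alpha+o(1)}\big)=o_{\mathbb P}(\sqrt n).$$
This proves (12) in case (i).

In case (ii), (4) applied conditionally gives $F(\tau_n')=O_{\mathbb P}(\sqrt n)$, which is negligible. It remains to treat $B*H=Z^Y$. By (6), its derivative is almost surely $O(t^{d+3}e^{\alpha t/2})$. By (11), we may therefore evaluate it at $\tau_n'$ instead of $\tau_n$.

The contribution to $Z^Y$ of the individuals born by time $T$ is $B_T*H$, where $B_T(r)=\sum_{S_u\le T}\bar\xi_u(r-S_u)$. Orthogonality, as in Lemma 6, gives
$$\mathbb EB_T(r)^2\le Ce^{2\theta r+(\alpha-2\theta)\min(r,T)}.$$
Thus $\mathbb E\int_0^\infty e^{-\alpha r/2}|B_T(r)|\,dr\le C(1+T)$, and so
$$(B_T*H)(\tau_n')=O_{\mathbb P}(Tt_n^d\sqrt n)=o_{\mathbb P}\big(\ell(t_n)^{1/2}\big).$$
This proves (12) in case (ii).

**Step 3: the conditional central limit theorem.** Given $\mathcal G_T$, the summands in (12) are independent and centred. Normalise them by $\ell(t_n)^{1/2}$. Those with $S_v>\sqrt{t_n}$ have total conditional variance
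$$O\big(A_\theta e^{-(\alpha-\theta)\sqrt{t_n}}\big)=o_{\mathbb P}(1).$$
For the others, the limit in Lemma 8 applies uniformly. Hence
$$\sum_{v\in\mathcal C_T}\frac{V(\tau_n'-S_v)}{\ell(t_n)}=\frac K\beta e^{\alpha(\tau_n'-t_n)}A_\alpha+o_{\mathbb P}(1)\longrightarrow\frac{\alpha K}{L_\psi(\alpha)}.$$

The weights $\ell(\tau_n'-S_v)/\ell(t_n)$, for $S_v\le\tau_n'$, have bounded sum and maximum $O(e^{-\alpha T})$. The uniform integrability in Lemma 8 thus gives Lindeberg's condition. The conditional characteristic function of the normalised sum therefore converges in probability on $\mathcal S$ to that of $\mathcal N(0,\alpha K/L_\psi(\alpha))$. Since $\mathbb P(\mathcal S\mid\mathcal G_T)\to\mathbf 1_{\mathcal S}$ in $L^1$, convergence in law under $\mathbb P^*$ follows.

### Case (iii)

By (6), (7) and dominated convergence,
$$Z^\chi(t)=t^d\Big(\sum_{\lambda\in\Lambda^*}c_\lambda W(\lambda)e^{\lambda t}+o(e^{bt})\Big)\quad\text{a.s.}$$
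Substituting (10) proves (iii), with $\Xi_\lambda=c_\lambda W(\lambda)(L_\psi(\alpha)W)^{-\lambda/\alpha}$.

### Part (iv)

In case (ii) we have $K>0$, so the assertion follows from (ii).

In case (iii), we first show that $\Xi_\lambda$ is nonconstant. Suppose instead that $W(\lambda)=cW^{\lambda/\alpha}$ on $\mathcal S$ for a constant $c$. Choose $v\in\mathcal C_T$ in a $\mathcal G_T$-measurable way, and resample its subtree. This preserves the law of the process. It changes $W$ by $e^{-\alpha S_v}\Delta$ and $W(\lambda)$ by $e^{-\lambda S_v}\Delta'$. Given $\mathcal G_T$, the variables $\Delta$ and $\Delta'$ are differences of two independent copies of $W$ and $W(\lambda)$, respectively.

The map $x\mapsto x^{\lambda/\alpha}$ is locally Lipschitz on $(0,\infty)$. The supposed identity thus forces $\Delta'=O_{\mathbb P}(e^{-(\alpha-b)T})$ on $\mathcal S$. The conditional law of $\Delta'$ does not depend on $T$, so letting $T\to\infty$ shows that $W(\lambda)$ is constant. This contradicts $\mathbb E[W(\lambda)\mid\xi]=\hat\xi(\lambda)$.

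Now suppose that $(Z^\chi(\tau_n)-a_n)/\sqrt n$ were tight. Subtracting an independent copy and using (iii) gives
$$\sum_{\lambda\in\Lambda^*}(\Xi_\lambda-\Xi'_\lambda)\,n^{i\operatorname{Im}\lambda/\alpha}\to0\quad\text{in probability}.$$
Evaluate this at $\lfloor ne^{j\delta}\rfloor$ for $0\le j<|\Lambda^*|$, with $\delta>0$ small, and invert the resulting Vandermonde matrix. We get $\Xi_\lambda=\Xi'_\lambda$ almost surely, a contradiction. ∎

The same proof applies to any fixed finite number of ancestors born at time 0. One adds (1) and (7) over the ancestors, and replaces $W$ and $W(z)$ by the corresponding sums.

## 5. Proof of Theorem 2

Let $D_t$ be the pure birth process with $D_0=1$ and rates $f(k)$, and put $\xi[0,t]=D_t-1$. With $\psi=1$, the CMJ tree at time $\tau_n$ is the preferential attachment tree [RTV]. Starting from an edge corresponds to two ancestors.

Let $\kappa=\limsup f(k)/k$. For every $c>\kappa$, comparison with rates $ck+C$ gives $\|D_t\|_2=O(e^{ct})$. We have
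$$m(t)=\mathbb Ef(D_t),\qquad\hat\xi(\theta)\le\theta\int_0^\infty e^{-\theta t}D_t\,dt.$$
So (H) holds for $\kappa<\theta<\alpha/2$. If $\kappa=0$, then $\rho$ is finite on $(0,\infty)$ and $\rho(0+)=\infty$, so $\alpha$ exists.

Next, $\hat\xi(\lambda)$ is the product of $e^{-\lambda X_1}$ and an independent variable, where $X_1$ is exponential. For $\lambda\in\Lambda$ it has mean 1, and so it cannot be constant. Thus Theorem 1(iv) applies.

Take $\chi(t)=\mathbf 1\{D_t>k\}-r_k\mathbf 1\{D_t=k\}$. Then
$$Z^\chi(\tau_n)=N_k(n)(\hat r_k(n)-r_k),\qquad L_\chi(z)=\Pi_k(z)(1-z/\alpha).$$
Since $\Pi_k$ has no zeros, every point of $\Lambda$ is a pole of $G$. Also $N_k(n)\sim np_k$ almost surely. Part (b) follows from Theorem 1 and the proof of its part (iv). For the statement about $N_1$, note that $Z^\chi(\tau_n)=n-(1+r_1)N_1(n)$ when $k=1$.

If $\Lambda=\emptyset$, Theorem 1(i) and the Cramér–Wold device give joint normality. For nondegeneracy, let $\chi(t)=h(D_t)$, with $h$ bounded and $\sum_kh(k)p_k=0$. In this case $\nu_\chi=dM$. Since $M=\mathbb E\chi+M*\mu$, we get
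$$\eta(t)=h(D_t)+\sum_{X_i\le t}M(t-X_i)-M(t),\qquad K=\int_0^\infty e^{-\alpha t}\,\mathbb E\eta(t)^2\,dt.$$
Suppose $K=0$. The event $\{D_t=1\}$ has positive probability, so $M(t)=h(1)$ for almost every $t$. The $X_i$ have densities, so the event $\{D_t=k\}$ then gives $h(k)=(2-k)h(1)$. Boundedness forces $h=0$. This proves (a). ∎

## 6. Proof of Theorem 3

A positive concave sequence is nondecreasing. The increments $\Delta f(k)=f(k+1)-f(k)$ therefore decrease to $\kappa\ge0$, and by hypothesis they are at most $f(1)$.

**Step 1: $m$ is nondecreasing and log-concave.** Let $P_k(t)=\mathbb P(D_t=k)$, extended by 0 to $t<0$. The forward equation gives
$$g(t):=\frac{m'(t)}{m(t)}=\sum_k\frac{f(k)P_k(t)}{m(t)}\,\Delta f(k)\in[\kappa,f(1)].$$
Each $P_k$ is a multiple of a convolution of exponential densities, and hence is log-concave. Therefore
$$\frac{P_{k+1}(t)}{P_k(t)}=f(k)\int_0^\infty e^{-f(k+1)s}\,\frac{P_k(t-s)}{P_k(t)}\,ds$$
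is nondecreasing in $t>0$. The probability weights $f(k)P_k(t)/m(t)$ thus increase with $t$ in likelihood-ratio order. Since $\Delta f$ is nonincreasing, so is $g$.

We have $m(t)\ge f(1)e^{\kappa t}$, and $m(t)=O(e^{ct})$ for every $c>\kappa$. Hence $\alpha$ exists and $\alpha\ge f(1)+\kappa$. Since $f$ is not proportional to $k$, we have $\kappa<f(1)$, and so $\alpha>2\kappa$.

Multiply $f$ by a constant so that $\alpha=2$.

**Step 2: $\operatorname{Im}\rho(1+iy)<0$ for all $y>0$.** Put $q(t)=e^{-t}m(t)$, which decays exponentially. Integration by parts gives
$$-y\operatorname{Im}\rho(1+iy)=\int_0^\infty(1-\cos yt)(-q'(t))\,dt. \tag{13}$$
Let $s=\inf\{t\ge0:g(t)\le1\}$, which is finite. The function $q$ increases up to time $s$ and decreases afterwards. Set $\delta=1-(1+y^2)^{-1/2}$.

On $[s,\infty)$ we have $-q'=e^{-t}m(1-g)$, and $m(1-g)$ is nonnegative and nondecreasing. On this interval $-q'$ is therefore a positive mixture of the functions $e^{-t}\mathbf 1_{t\ge r}$ with $r\ge s$. Each of them satisfies
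$$\int_r^\infty(1-\cos yt)e^{-t}\,dt\ge e^{-r}-\frac{e^{-r}}{|1+iy|}=\delta e^{-r}.$$
It follows that
$$\int_s^\infty(1-\cos yt)(-q'(t))\,dt\ge\delta q(s). \tag{14}$$

If $s=0$, Step 2 is complete. Suppose $s>0$. Then $q\ge f(1)$ on $[0,s]$. Since $m$ is nondecreasing, $q(t)\ge f(1)e^{-(t-s)}$ for $t\ge s$. Consequently
$$1=\rho(2)=\int_0^\infty e^{-t}q(t)\,dt\ge f(1)\big(1-\tfrac12e^{-s}\big),$$
which gives $f(1)-1\le(2e^s-1)^{-1}$. On $[0,s]$ we thus have
$$0\le q'=(g-1)q\le\frac{q(s)}{2e^s-1}.$$
Also
$$\frac1\delta=\frac{1+y^2+\sqrt{1+y^2}}{y^2}\le\frac2{y^2}+\frac32.$$
Together with $1-\cos yt\le\min(2,y^2t^2/2)$, this gives $1-\cos yt\le\delta(t^2+3)$. Hence
$$\int_0^s(1-\cos yt)\,q'(t)\,dt\le\delta q(s)\,\frac{s^3/3+3s}{2e^s-1}<\delta q(s), \tag{15}$$
because $2e^s-1\ge1+2s+s^2+s^3/3>3s+s^3/3$. Equations (13)–(15) prove Step 2.

**Step 3: no other roots.** On the quadrant $\operatorname{Re}z\ge1$, $\operatorname{Im}z\ge0$, the harmonic function $\operatorname{Im}\rho$ tends to 0 at infinity. It vanishes on the real boundary and is negative on the rest of the boundary. By the maximum principle it is negative in the interior. By conjugation symmetry, $\rho=1$ has no nonreal root with $\operatorname{Re}z\ge1$. On the real axis $\rho$ is strictly decreasing. Thus $\Lambda=\emptyset$. ∎

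## 7. Proof of Theorem 4

Put $p=1/(1-\gamma)$.

**(a)** The argument is in the spirit of Jentzsch's theorem on zeros of partial sums. Fix $a\in(-1,0)$ and let $\gamma\uparrow1$. Since $f(k)\le k$, dominated convergence gives
$$\rho(z)\to\frac{1+a}{z-1}\qquad(\operatorname{Re}z>1).$$
The limit is the transform for $f(k)=k+a$, for which $m(t)=(1+a)e^t$. In particular $\alpha\to2+a$.

We need two bounds for fixed $x\in(0,1)$. First,
$$\Pi_k(x)\le\exp\Big(-\frac x2\sum_{j\le k}j^{-\gamma}\Big)\le\exp\Big(-\frac{xp}2(k^{1/p}-1)\Big).$$
Comparing the sum over $k$ with an integral, and using $\Gamma(p+1)\le p^p$, gives
$$\rho(x)\le e^{xp/2}\,\Gamma(p+1)\Big(\frac2{xp}\Big)^p\le\Big(\frac{2e^{x/2}}x\Big)^p. \tag{16}$$
Second, $\sum_{j\le k}1/f(j)\le C_a+p(k^{1/p}-1)$. Taking $k=\lfloor x^{-p}\rfloor$ gives
$$\rho(x)\ge k\,\Pi_k(x)\ge c_a\,e^{p(x-1-\log x)} \tag{17}$$
for some $c_a>0$.

Choose $0<r<\min(1+a,-a/2)$. Suppose that, along a sequence $\gamma\uparrow1$, the equation $\rho=1$ has no root in the disc $|z-1|<r$. The functions $p^{-1}\log|1-\rho|$ are then harmonic on this disc. By (16) with $x=1-r$, they are uniformly bounded above. They tend to 0 on the open right half of the disc.

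By Harnack's inequality, a subsequence converges locally uniformly to a harmonic function. The limit vanishes on an open set, and hence on the whole disc. At $x=1-r/2$ this contradicts (17), since $x-1-\log x>0$.

So for all $\gamma$ close to 1 there is a root $\lambda$ in the disc. Since $\alpha\to2+a$, for such $\gamma$ we have
$$\alpha/2<1-r<\operatorname{Re}\lambda<1+r<\alpha.$$

**(b)** Fix $\gamma$ and let $a\downarrow-1$. The equation $\rho(z)=1$ is equivalent to
$$z=f(1)\rho_2(z),\qquad\rho_2(z)=\sum_{k\ge2}\prod_{j=2}^k\Big(1+\frac z{f(j)}\Big)^{-1}.$$
Define $\varepsilon>0$ by $\varepsilon^{p+1}=f(1)\Gamma(p+1)p^{-p}$, so that $\varepsilon\to0$. Put $z=\varepsilon\zeta$, with $\zeta$ in a compact subset of $\operatorname{Re}\zeta>0$.

For $j\ge2$ we have $(j-1)^\gamma\le f(j)\le j^\gamma$. For $k=\lceil s\varepsilon^{-p}\rceil$, the $k$th product therefore tends to $\exp(-p\zeta s^{1/p})$, and its modulus is at most $C\exp(-cs^{1/p})$. By dominated convergence,
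$$\varepsilon^p\rho_2(\varepsilon\zeta)\to\int_0^\infty e^{-p\zeta s^{1/p}}ds=\Gamma(p+1)(p\zeta)^{-p}$$
locally uniformly. The rescaled equation thus converges to $\zeta=\zeta^{-p}$.

It follows that $\alpha/\varepsilon\to1$. When $\gamma>4/5$ we have $p+1>6$. Hurwitz's theorem then gives a root $\lambda$ with $\lambda/\alpha\to e^{2\pi i/(p+1)}$, and this limit has real part greater than $1/2$. ∎

## References

[AFL] A. Ahmed, J. Foo, K. Leder, *A central limit theorem for the driver site frequency spectrum*, arXiv preprint, October 2026.

[BBC] S. Banerjee, S. Bhamidi, I. Carmichael, *Fluctuation bounds for continuous time branching processes and evolution of growing trees with a change point*, arXiv:1808.02439.

[BC] G. Berzunza Ojeda, H. Connor, *Central limit theorem for supercritical Crump–Mode–Jagers processes counted with non-individual random characteristics*, arXiv:2511.19391.

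[GV] F. Gao, A. van der Vaart, *Statistical inference in parametric preferential attachment trees*, arXiv:2111.00832.

[GVCH] F. Gao, A. van der Vaart, R. Castro, R. van der Hofstad, *Consistent estimation in general sublinear preferential attachment trees*, Electron. J. Stat. 11 (2017); arXiv:1706.07607.

[HJ] C. Holmgren, S. Janson, *Fringe trees, Crump–Mode–Jagers branching processes and m-ary search trees*, Probab. Surveys 14 (2017), 53–154.

[HJS] C. Holmgren, S. Janson, M. Šileikis, *Multivariate normal limit laws for the numbers of fringe subtrees in m-ary search trees and preferential attachment trees*, arXiv:1603.08125.

[IKM] A. Iksanov, K. Kolesko, M. Meiners, *Asymptotic fluctuations in supercritical Crump–Mode–Jagers processes*, Ann. Probab. 52 (2024), 1538–1606.

[J] S. Janson, *Functional limit theorems for multitype branching processes and generalized Pólya urns*, Stochastic Process. Appl. 110 (2004), 177–245.

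[KKM] K. Kolesko, A. Kołodziejska, M. Meiners, *Asymptotic fluctuations in supercritical multi-type Crump–Mode–Jagers processes*, arXiv:2607.22414.

[KR] P. L. Krapivsky, S. Redner, *Organization of growing random networks*, Phys. Rev. E 63 (2001), 066123.

[M] T. F. Móri, *On random trees*, Studia Sci. Math. Hungar. 39 (2002), 143–155.

[N] O. Nerman, *On the convergence of supercritical general (C-M-J) branching processes*, Z. Wahrsch. Verw. Gebiete 57 (1981), 365–395.

[RS] S. Resnick, G. Samorodnitsky, *Asymptotic normality of degree counts in a preferential attachment model*, arXiv:1504.07328.

[RTV] A. Rudas, B. Tóth, B. Valkó, *Random trees and general branching processes*, Random Structures Algorithms 31 (2007), 186–202.
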